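\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the transience of random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'ath and Sapozhnikov showed that the graph traced by random interlacements on $\Z^d$, $d\geq 3$,
is almost surely transient at every level $u>0$. We give a short proof of their theorem.
Local connectivity of the graph is obtained by counting connected components in a box while
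trajectories are added in small independent portions. No estimate on the capacity or the volume of
a random walk range is needed: the only quantitative input is the order of the Green function.
\end{abstract}

\section{Introduction}

Random interlacements were introduced by Sznitman \cite{Sz}, who proved that they form a connected set.
R\'ath and Sapozhnikov \cite{RS} showed that the interlacement graph is transient, and strengthened
this in \cite{RSnoise}. Most of the work in \cite{RS} goes into a bound on the probability that
the graph is locally connected. Further bounds of this kind were obtained in \cite{CP,DPR,Pr}.
All of them use lower bounds on the capacity or the volume of random walk ranges, in order to show
that individual clusters are large. In this paper we avoid that step. We use only that the clusters are
infinite and that together they occupy many vertices, and we merge them by repeated sprinkling,
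as Benjamini and Tassion \cite{BT} did with Bernoulli percolation.

\subsection{The model}

Let $d\geq 3$. The interlacement process at level $u>0$ is a Poisson point process of
doubly-infinite nearest-neighbor trajectories in $\Z^d$, taken modulo time-shift, which go to
infinity in both time directions. The \emph{random interlacement graph} $\I$ at level $u$ consists
of the vertices and edges that these trajectories traverse. In particular, each of its connected
components is infinite. We need three properties, which are part of the construction of the process
in \cite[Section~1]{Sz}. (See Section~\ref{sec:notation} for the notation.)
\begin{itemize}
\item[(1)] Let $A\subset\Z^d$ be finite. The trajectories that visit $A$, each followed from its
first visit to $A$ onwards, form a Poisson point process with intensity $u\sum_{x\in A}e_A(x)P_x$.
Their number is thus Poisson with mean $u\capa(A)$.
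\item[(2)] The union of independent interlacement graphs at levels $u_1,\dots,u_m$ is distributed as
the interlacement graph at level $u_1+\dots+u_m$.
\item[(3)] The law of $\I$ is invariant under translations of $\Z^d$.
\end{itemize}
A connected graph is called transient if simple random walk on it is transient.

\subsection{The result}

We give a new proof of the following theorem of \cite{RS}.

\begin{theorem}\label{thm:main}
For every $d\geq 3$ and $u>0$, the random interlacement graph $\I$ at level $u$ is almost surely
connected and transient.
\end{theorem}

As in \cite{RS}, the theorem is deduced from a local statement. Let $B(R)$ be the $l^\infty$-ball of
radius $R$ around the origin. For a subgraph $\G$ of $\Z^d$ and $S\subset\Z^d$, let $\G\cap S$ be the
graph formed by the vertices of $\G$ in $S$ and the edges of $\G$ between them.

\begin{proposition}\label{prop:conn}
Let $d\geq 3$ and $u>0$. There are an integer $K=K(d)$ and constants $c,C\in(0,\infty)$, depending on
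$d$ and $u$, such that for every integer $R\geq 1$ the following holds with probability at least
$1-C\exp(-cR^{1/6})$: the graph $\I$ meets $B(R)$, and all vertices of $\I\cap B(R)$ lie in
one connected component of $\I\cap B(KR)$.
\end{proposition}

\begin{remark}
This is Proposition~1 of \cite{RS} with $K$ in place of $2$. The idea of our proof is as follows.
Sprinkled trajectories are likely to join two sets $U,V\subset B(2R)$ as soon as $|U|\,|V|$ is much
larger than $R^d$. A cluster that meets $B(R)$ has at least $R$ vertices in $B(2R)$, and all such
clusters together have at least $R^{d-1/2}$ with high probability. So the condition holds when $U$ is
\emph{any one cluster} and $V$ is the \emph{union of all the others}. A very small sprinkling
therefore reduces the expected number of clusters by a constant factor, and this can be repeated until
one cluster is left. The resulting Lemma~\ref{l:merge} replaces Lemmas~3--10 of \cite{RS}.
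\end{remark}

\begin{remark}
The other ingredients are known, and we include their short proofs. Lemma~\ref{l:cap} is classical,
and was applied to interlacements in \cite[Section~3]{CP}. Lemma~\ref{l:link} is a form of
Lemmas~11 and~12 of \cite{RS}, and the splitting of $\I$ into three parts in Section~\ref{sec:end} is
also taken from there. The scheme of Lemma~\ref{l:merge} is close to \cite[Section~2]{BT}, and the count
of components in it is the one behind Bor\r{u}vka's spanning tree algorithm.
In Section~\ref{sec:flow}, the paraboloids of \cite{RS} are replaced by an averaged form of the
usual argument that rough embeddings preserve transience, see \cite[Chapter~2]{LP}.
\end{remark}

\section{Notation and facts about Green function and capacity}\label{sec:notation}

We denote by $|x|$ the $l^\infty$-norm of $x\in\Z^d$, by $B(x,R)$ the set $x+B(R)$, and by $|S|$ the
number of vertices of a set or a graph $S$. The constants $c,C\in(0,\infty)$ may depend on $d$ and
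$u$ and may vary from line to line. Constants with a subscript are fixed and depend only on $d$. We put
\[
\beta=1-\frac2d\geq\frac13 .
\]

Let $P_x$ be the law of simple random walk $X$ on $\Z^d$ started at $x$, and let
$g(x,y)=\sum_{t\geq0}P_x[X(t)=y]$. By \cite[Theorem~1.5.4]{La},
\begin{equation}\label{eq:green}
c_g\,(1\vee|x-y|)^{2-d}\leq g(x,y)\leq C_g\,(1\vee|x-y|)^{2-d}.
\end{equation}
For a finite set $A$, the equilibrium measure and the capacity are
\[
e_A(x)=P_x[X(t)\notin A\text{ for all }t\geq1]\quad(x\in A),\qquad \capa(A)=\sum_{x\in A}e_A(x).
\]
Let $H_A=\inf\{t\geq0:X(t)\in A\}$. Decomposing according to the last visit to $A$ gives
\begin{equation}\label{eq:hit}
P_x[H_A<\infty]=\sum_{y\in A}g(x,y)e_A(y),\qquad x\in\Z^d .
\end{equation}

\begin{lemma}\label{l:cap}
Every finite set $A\subset\Z^d$ satisfies $\capa(A)\geq c_0|A|^\beta$.
\end{lemma}

\begin{proof}
Assume $A\neq\emptyset$ and let $r=|A|^{1/d}$. By \eqref{eq:green}, for every $y\in\Z^d$,
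\[
\sum_{x\in A}g(x,y)\leq\sum_{x:\,|x-y|\leq r}g(x,y)+C_g|A|\,r^{2-d}\leq C_0r^2 .
\]
Summing \eqref{eq:hit} over $x\in A$, we get $|A|\leq C_0|A|^{2/d}\capa(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:flow}

A \emph{flow} on a graph is an antisymmetric function $\theta(x,y)$ of pairs of vertices that vanishes
unless $\{x,y\}$ is an edge. Its divergence is $\dive\theta(x)=\sum_y\theta(x,y)$ and its energy is
$\sum_{x,y}\theta(x,y)^2$. It is a \emph{unit flow from $o$} if $\dive\theta=\one_{\{o\}}$.
We use the criterion of T.~Lyons \cite{Ly}, see also \cite[Chapter~2]{LP}:
\emph{a connected, locally finite graph is transient if and only if it carries a unit flow of finite
energy from some (equivalently, every) vertex.}

Since $\Z^d$ is transient, we can fix a deterministic unit flow $\theta$ from $0$ on $\Z^d$ with
finite energy. We will move it onto $\I$, one edge at a time.

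Letting $R\to\infty$ in Proposition~\ref{prop:conn} shows that $\I$ is almost surely non-empty and
connected. For $z\in\Z^d$, let $\varphi(z)$ be a vertex of $\I$ nearest to $z$. Orient each edge
$b=(b^-,b^+)$ of $\Z^d$ in the positive coordinate direction. Let $\rho_b$ be the least integer $\rho$
such that $\I\cap B(b^-,\rho)$ contains a self-avoiding path from $\varphi(b^-)$ to $\varphi(b^+)$, and
let $\gamma_b$ be such a path. (It may consist of a single vertex. Ties are broken using fixed
enumerations of vertices and paths.)

If $\I$ meets $B(b^-,R)$, then both $\varphi(b^-)$ and $\varphi(b^+)$ lie in $B(b^-,R+2)$.
Proposition~\ref{prop:conn} at scales $R$ and $R+2$, together with property (3), thus gives
$\PP[\rho_b>K(R+2)]\leq C\exp(-cR^{1/6})$. Since $x\in\gamma_b$ implies $\rho_b\geq|x-b^-|$, we obtain
\begin{equation}\label{eq:tail}
\PP[x\in\gamma_b]\leq q(x-b^-)^2,\qquad\text{where }q(z)=C\exp(-c|z|^{1/6}).
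\end{equation}
By the Borel--Cantelli lemma, almost surely each vertex lies on only finitely many of the paths
$\gamma_b$.

Let $\chi_b$ be the flow equal to $1$ on the steps of $\gamma_b$, to $-1$ on the reversed steps,
and to $0$ elsewhere. Then
\[
\Theta=\sum_b\theta(b)\,\chi_b
\]
is a well-defined flow on $\I$. It is a unit flow from $\varphi(0)$, because
\[
\dive\Theta(x)=\sum_b\theta(b)\big(\one\{\varphi(b^-)=x\}-\one\{\varphi(b^+)=x\}\big)
=\sum_{z:\,\varphi(z)=x}\dive\theta(z)=\one\{\varphi(0)=x\},
\]
where each sum has only finitely many non-zero terms.

It remains to bound its energy. Extend $\Theta$ by zero to all pairs of vertices of $\Z^d$, and let
$Q=\sum_zq(z)<\infty$. We have $|\Theta(x,y)|\leq\sum_b|\theta(b)|\one\{x\in\gamma_b\}$.
Minkowski's inequality and \eqref{eq:tail}, followed by the Cauchy--Schwarz inequality, yield
\[
\EE\big[\Theta(x,y)^2\big]\leq\Big(\sum_b|\theta(b)|\,q(x-b^-)\Big)^2
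\leq dQ\sum_b\theta(b)^2q(x-b^-).
\]
Summing over $x\in\Z^d$ and its $2d$ neighbors $y$, we see that the expected energy of $\Theta$ is at
most $2d^2Q^2\sum_b\theta(b)^2<\infty$. Hence $\Theta$ has finite energy almost surely, and $\I$ is
transient. \qed

\section{Proof of Proposition~\ref{prop:conn}}

Fix an integer $K\geq3$ so large that $C_g(K-2)^{2-d}\leq\frac12c_g4^{2-d}$.
Throughout this section, $R$ is a positive integer.

\subsection{Connecting two sets}

We first bound the probability that interlacements fail to join two given sets inside $B(KR)$.

\begin{lemma}\label{l:link}
Let $\I'$ be the interlacement graph at level $v>0$, and let $U,V\subset B(2R)$ be non-empty. Then
\[
\PP\big[\text{no path in }\I'\cap B(KR)\text{ joins }U\text{ to }V\big]
\leq\exp\bigg(-c_1v\Big(\frac{|U|\,|V|}{R^d}\Big)^{\beta}\bigg).
\]
\end{lemma}

\begin{proof}
Let $T$ be the exit time of the walk from $B(KR)$. By \eqref{eq:green} and \eqref{eq:hit}, for $x\in U$
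and $z\notin B(KR)$,
\[
P_x[H_V<\infty]\geq c_g(4R)^{2-d}\capa(V),\qquad
P_z[H_V<\infty]\leq C_g((K-2)R)^{2-d}\capa(V).
\]
The strong Markov property at time $T$ and the choice of $K$ give
\[
P_x[H_V<T]\geq P_x[H_V<\infty]-\sup_{z\notin B(KR)}P_z[H_V<\infty]
\geq\tfrac12c_g(4R)^{2-d}\capa(V).
\]
Consider the trajectories that visit $U$ and, from their first visit to $U$, reach $V$ before leaving
$B(KR)$. Each of them joins $U$ to $V$ in $\I'\cap B(KR)$. By property (1), their number is Poisson
with mean
\[
v\sum_{x\in U}e_U(x)P_x[H_V<T]\geq\tfrac12c_gv\,(4R)^{2-d}\capa(U)\capa(V).
\]
The claim follows from Lemma~\ref{l:cap}, since $d-2=d\beta$.
\end{proof}

\subsection{Merging components by sprinkling}

The next lemma is the main step. It shows that interlacements connect any graph without finite
components in $B(R)$, provided that this graph has many more than $R^{d-1}$ vertices there.

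\begin{lemma}\label{l:merge}
Let $\G$ be a deterministic subgraph of $\Z^d$ all of whose components are infinite, and let $\I'$ be
the interlacement graph at level $v>0$. Put
\[
n=|\G\cap B(R)|,\qquad m=\bigg\lfloor c_1v\Big(\frac{n}{2R^{d-1}}\Big)^\beta\bigg\rfloor .
\]
With probability at least $1-n(3/4)^m$, any two vertices of $\G\cap B(R)$ are connected in
$(\G\cup\I')\cap B(KR)$.
\end{lemma}

\begin{proof}
The claim is trivial if $m=0$. Otherwise, by property (2), we may write $\I'=\I_1\cup\dots\cup\I_m$ with
independent interlacement graphs $\I_k$ at level $v/m$. For $0\leq k\leq m$, let
\[
\G_k=(\G\cup\I_1\cup\dots\cup\I_k)\cap B(KR).
\]
Call a component of $\G_k$ \emph{marked} if it contains a vertex of $\G\cap B(R)$, and let $N_k$ be the
number of marked components. Then $n\geq N_0\geq N_1\geq\dots\geq N_m$, and we have to bound
$\PP[N_m\geq2]$. Every vertex of $\G\cap B(R)$ is the start of an infinite self-avoiding path in $\G$,
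whose first $R$ vertices lie in $B(2R)$. Hence every marked component has at least $R$ vertices in
$B(2R)$.

Let $k<m$, condition on $\I_1,\dots,\I_k$, and suppose that $N_k\geq2$. Fix a marked component $D$ of
$\G_k$. Let $U$ be the set of vertices of $D$ in $B(2R)$, and let $V$ be the set of vertices in
$B(2R)$ of all the other marked components. Each of $U$ and $V$ has at least $R$ elements, and
together they have at least $n$. Therefore
\[
|U|\,|V|\geq Rn/2 .
\]
By Lemma~\ref{l:link} and the choice of $m$, the conditional probability that
$\I_{k+1}\cap B(KR)$ does not join $U$ to $V$ is at most $e^{-1}<\frac12$.

Let $J$ be the number of marked components of $\G_k$ that are not connected in $\G_{k+1}$ to any other
one. We have just shown that $J$ has conditional mean at most $N_k/2$. The remaining $N_k-J$ marked
components merge in groups of at least two, so
\[
N_{k+1}\leq J+\frac{N_k-J}{2}=\frac{N_k+J}{2}.
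\]
Thus the conditional mean of $N_{k+1}$ is at most $\frac34N_k$ on the event $\{N_k\geq2\}$, and
\[
\EE\big[N_{k+1}\one\{N_{k+1}\geq2\}\big]\leq\EE\big[N_{k+1}\one\{N_k\geq2\}\big]
\leq\tfrac34\,\EE\big[N_k\one\{N_k\geq2\}\big].
\]
Iterating this inequality gives $\PP[N_m\geq2]\leq n(3/4)^m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conn}}\label{sec:end}

By property (2), we may write $\I=\I^{(1)}\cup\I^{(2)}\cup\I^{(3)}$ with independent interlacement
graphs $\I^{(j)}$ at level $u/3$. Fix $j\in\{1,2,3\}$ and let $\G^{(j)}$ be the union of the two
graphs other than $\I^{(j)}$. It is an interlacement graph at level $2u/3$, independent of $\I^{(j)}$,
and all its components are infinite.

Since $|B(R)|\geq4R^d$, we can choose $\lceil R^{d-1/2}\rceil$ disjoint subsets of $B(R)$ with
$\lceil R^{1/2}\rceil$ elements each. By property (1) and Lemma~\ref{l:cap}, any given one of them is
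missed by $\G^{(j)}$ with probability at most $\exp(-cR^{\beta/2})$. Hence
\begin{equation}\label{eq:dense}
\PP\big[\,|\G^{(j)}\cap B(R)|<R^{d-1/2}\big]\leq CR^d\exp(-cR^{\beta/2}).
\end{equation}
Now condition on $\G^{(j)}$ and apply Lemma~\ref{l:merge} with $\G=\G^{(j)}$ and $\I'=\I^{(j)}$.
Outside the event in \eqref{eq:dense}, we have $R^{d-1/2}\leq n\leq(3R)^d$, and so
$m\geq cR^{\beta/2}-1$. It follows that, with probability at least $1-CR^d\exp(-cR^{\beta/2})$, the graph
$\G^{(j)}$ meets $B(R)$ and any two vertices of $\G^{(j)}\cap B(R)$ are connected in $\I\cap B(KR)$.

Take a union bound over $j$. Any two vertices of $\I$ belong to a common $\G^{(j)}$, so the event in
Proposition~\ref{prop:conn} fails with probability at most $CR^d\exp(-cR^{\beta/2})$.
Since $\beta/2\geq1/6$, this is at most $C\exp(-cR^{1/6})$ after adjusting the constants. \qed

\end{document}
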